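# Clustering in scale-free hidden-variable graphs by one coupling and one substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Hofstad, Janssen, van Leeuwaarden and Stegehuis characterized the hidden-variable models in which local clustering decreases with the hidden variable. They also showed that average clustering in these models has order $N^{2-\tau}\ln N$. We give short proofs of both results. The characterization follows, in both directions, from one monotone coupling. The scaling law follows from one substitution, which also gives the exact constant for every connection function in the class.

## 1. Setting and results

"Increasing" and "decreasing" are meant weakly. We write $\sim$ when a ratio tends to 1, and $\asymp$ when it eventually stays between positive constants.

Each of $N$ vertices has a hidden variable $h\in[h_{\min},h_c]$ with density proportional to $h^{-\tau}$, where $h_{\min}>0$ is fixed. Vertices with hidden variables $h,h'$ are joined independently with probability $r(hh'/h_s^2)$, where $r(u)=uf(u)$ and $f>0$. The conditions of [1] are:

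- **F1.** $f(0)=1$, and $f$ decreases to $0$.
- **F2.** $r$ increases to $1$.
- **F3.** $f$ is continuous, and finitely many breakpoints divide $[0,\infty)$ into closed intervals on each of which $f$ is twice differentiable. At a breakpoint, $f'$ denotes the mean of the one-sided derivatives.
- **F4.** $z(u)=-uf'(u)/f(u)$ is increasing.

Put
$$a=1/h_s,\qquad b=h_c/h_s,\qquad \alpha=ah_{\min},\qquad I=(\alpha,b).$$
For a positive weight $w$ on $I$, define
$$Q(w)=\frac{\iint_{I^2}w(x)w(y)\,r(xy)\,dx\,dy}{\left(\int_I w(x)\,dx\right)^2}=\mathbb E\,r(XY),$$
where $X,Y$ are independent with density proportional to $w$.

The local clustering coefficient of a vertex with hidden variable $h$ and at least two neighbours is [1, 2]
$$c_{ab}(h)=Q(w_h),\qquad w_h(x)=x^{1-\tau}f(ahx).$$
For $h>0$, the weight $w_h$ is proportional to the weight $x^{-\tau}r(ahx)$ used in [1]. The average clustering coefficient is
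$$C=\int_{h_{\min}}^{h_c}\kappa_Nh^{-\tau}P(h)\,c_{ab}(h)\,dh,\qquad P(h)=1-(1+h)e^{-h}.$$
Here $\kappa_N$ normalizes $h^{-\tau}$ on $[h_{\min},N]$. If $\mu_N$ is the mean of that density, the *default cutoffs* are $h_s=(N\mu_N)^{1/2}$ and $h_c=(N\mu_N)^{1/(\tau-1)}$.

**Theorem 1 (monotonicity).**

(a) *Assume F1–F3 and fix $\tau$. Then $c_{ab}(h)$ is decreasing in $h\ge0$ for all $0<\alpha<b$ if and only if F4 holds.*

(b) *Assume only $f>0$ and F3. Then $c_{ab}(0)$ is decreasing in $\tau>0$ for all $0<\alpha<b$ if and only if $r$ is increasing.*

**Theorem 2 (scaling).** *Assume F1–F4, fix $\tau\in(2,3)$, and put*
$$s=\tau-2,\qquad K=\int_0^\infty r(u)u^{1-\tau}du,\qquad A=(\tau-1)h_{\min}^{\tau-1}\int_{h_{\min}}^\infty h^{-\tau}P(h)\,dh.$$
*Let $N\to\infty$ with $h_s\le h_c=o(h_s^2)$. Then*
$$C\sim A\,c_{ab}(0)\asymp h_s^{-2s}\bigl(1+\ln(h_c/h_s)\bigr).$$
*If also $h_c/h_s\to\infty$, then*
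$$C\sim AKs^2\,(h_{\min}/h_s)^{2s}\,\ln(h_c^2/h_s^2).$$
*In particular, for the default cutoffs and $\mu=h_{\min}(\tau-1)/(\tau-2)$,*
$$C\sim AKs^2\,\frac{3-\tau}{\tau-1}\left(\frac{h_{\min}^2}{\mu}\right)^{s}N^{2-\tau}\ln N.$$

### Previous work

The integral formula for local clustering is due to Boguñá and Pastor-Satorras [2].

Theorem 1 is Propositions 1 and 2 of [1]. Part (b) is stated there with "F2", but what is used and proved is monotonicity of $r$. The value $r(\infty)$ cannot matter, since $r$ may be multiplied by a constant.

The proof in [1] differentiates the quotient of integrals, symmetrizes, and applies a likelihood-ratio inequality to two auxiliary densities. Necessity of F4 then requires a case distinction and a separate appendix of estimates for downward jumps of $z$. I know of no other proof of Theorem 1.

The scaling law was found for $r(u)=u/(1+u)$ by Colomer-de-Simón and Boguñá [3], using Lerch's transcendent. In [1] it is extended to the whole class, up to constant factors, by evaluating the integral for $r(u)=\min(u,1)$ region by region and comparing other $r$ with it. The replacement of $C$ by a multiple of $c_{ab}(0)$ is argued informally there.

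Later work describes the whole clustering spectrum for $\min(u,1)$, by piecewise integration [4] or a variational principle [5]. The constant $K$ for $r(u)=1-e^{-u}$ appears in the analysis of the erased configuration model [6].

### What is new

The main contribution is the proofs in Sections 2 and 3, which use no result from these papers.

- For Theorem 1 we compare two parameter values directly and never differentiate $c_{ab}$. The two values may be far apart, so it does not matter how $z$ behaves between them. This removes the case distinction and the appendix of [1].
- For Theorem 2 we identify the logarithm as the overlap of two intervals. This needs no special functions, no subdivision of the square and no exact solution of a special case. It gives the constant for every $r$, and we prove the result for $C$ itself.

Sections 4 and 5 are not needed for the two theorems. Section 4 recovers the remaining propositions of [1]. Section 5 proves exact monotonicity in the *degree*, which [1] obtains only by approximating degrees by hidden variables.

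## 2. Proof of Theorem 1

We use the classical fact that likelihood-ratio order implies stochastic order (see [8, Section 1.C]), and include its proof.

**Lemma.** *Let $w,\tilde w$ be positive, continuous and integrable on an open interval, with $\psi=\tilde w/w$ increasing. Then there are random variables $X\le\tilde X$ with densities proportional to $w$ and $\tilde w$. If $\psi$ is strictly increasing, we can take $X<\tilde X$.*

*Proof.* Let $\Phi,\tilde\Phi$ be the two distribution functions. At each point $x$ of the interval,
$$\frac{\tilde\Phi(x)}{1-\tilde\Phi(x)}=\frac{\int_{y<x}\psi w}{\int_{y>x}\psi w}\le\frac{\psi(x)\int_{y<x}w}{\psi(x)\int_{y>x}w}=\frac{\Phi(x)}{1-\Phi(x)}.$$
So $\tilde\Phi\le\Phi$, strictly if $\psi$ is strictly increasing. Take $X=\Phi^{-1}(U)$ and $\tilde X=\tilde\Phi^{-1}(U)$, with $U$ uniform on $(0,1)$. ∎

Apply this on $I$, and let $(Y,\tilde Y)$ be an independent copy of $(X,\tilde X)$. Then $XY\le\tilde X\tilde Y$, so
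$$\tilde w/w\text{ increasing on }I,\quad r\text{ increasing on }(\alpha^2,b^2)\quad\Longrightarrow\quad Q(w)\le Q(\tilde w).\tag{1}$$
The inequality is reversed if $r$ is decreasing on $(\alpha^2,b^2)$. In either case it is strict when both functions are strictly monotone.

**Part (a).** For $0\le h<h'$, the ratio $w_h/w_{h'}$ is continuous, and at all but finitely many $x$,
$$x\,\frac{d}{dx}\ln\frac{w_h(x)}{w_{h'}(x)}=z(ah'x)-z(ahx).\tag{2}$$
If F4 holds, this is nonnegative, and (1) gives $c_{ab}(h')\le c_{ab}(h)$.

If F4 fails, choose $v<v'$ with $z(v)>z(v')$. Here $v>0$, because $z\ge0=z(0)$. At a breakpoint, $z$ lies between its one-sided limits. We can therefore move $v,v'$ slightly, keeping both inequalities, so that neither is a breakpoint.

Since $r$ is increasing and not constant, there is an $x_0>0$ with $r'>0$ near $x_0^2$. Choose $I=(\alpha,b)$ around $x_0$ so short that
$$r'>0\ \text{ on }(\alpha^2,b^2),\qquad z(v'x/x_0)<z(vx/x_0)\ \text{ for }x\in I.$$
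With $a=\alpha/h_{\min}$, put $h=v/(ax_0)$ and $h'=v'/(ax_0)$. By (2), $w_{h'}/w_h$ is strictly increasing on $I$. The strict form of (1) gives $c_{ab}(h)<c_{ab}(h')$, although $h<h'$.

**Part (b).** For $\tau<\tau'$, the ratio $x^{1-\tau}/x^{1-\tau'}$ is strictly increasing. If $r$ is increasing, (1) gives $Q(x^{1-\tau'})\le Q(x^{1-\tau})$. Otherwise F3 gives an interval $(\alpha^2,b^2)$ on which $r'<0$. For $I=(\alpha,b)$ the inequality is then strictly reversed. ∎

## 3. Proof of Theorem 2

The hypotheses say that $b\ge1$ and $ab\to0$. Hence $\alpha\to0$, $h_c\to\infty$, and eventually $\alpha b\le1$. By F1 and F2 we have $0<r(u)\le\min(u,1)$ for $u>0$, so $0<K<\infty$.

**Reduction to $h=0$.** We have
$$f(abh)^2\le\frac{c_{ab}(h)}{c_{ab}(0)}\le1.\tag{3}$$
The upper bound is Theorem 1(a). For the lower bound, note that $f(abh)\,w_0\le w_h\le w_0$ on $I$. Use the first of these inequalities in the numerator of $Q(w_h)$ and the second in its denominator.

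For each fixed $h$, the left side of (3) tends to 1. Since $\kappa_N\to(\tau-1)h_{\min}^{\tau-1}$, dominated convergence gives $C/c_{ab}(0)\to A$.

**The value at $h=0$.** By definition,
$$c_{ab}(0)=\frac{s^2J}{(\alpha^{-s}-b^{-s})^2}\sim s^2\alpha^{2s}J,\qquad J=\iint_{I^2}(xy)^{1-\tau}r(xy)\,dx\,dy.\tag{4}$$
Substitute $u=xy$ and $t=\ln x$, so that $dx\,dy=du\,dt$. This gives
$$J=\int_0^\infty r(u)u^{1-\tau}L(u)\,du,\tag{5}$$
where $L(u)$ is the length of
$$[\ln\alpha,\ \ln b]\ \cap\ [\ln u-\ln b,\ \ln u-\ln\alpha].$$
(An equivalent identity appears, unused, in a commented-out remark in the arXiv source of [1].)

Since $\alpha b\le1\le b$, the intersection at $u=1$ is $[-\ln b,\ln b]$. Sliding one interval changes the overlap by at most the distance moved. Therefore $|L(u)-\ln b^2|\le|\ln u|$, and
$$\bigl|J-K\ln b^2\bigr|\le\int_0^\infty\min(u,1)\,u^{1-\tau}|\ln u|\,du=\frac1{(1-s)^2}+\frac1{s^2}.\tag{6}$$

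Thus $J\sim K\ln b^2$ if $b\to\infty$. In every case $J$ is bounded away from zero, because $I$ eventually contains $(\frac12,1)$. So (6) also gives $J\asymp1+\ln b$. With (4), this proves the first two assertions.

For the default cutoffs, $\mu_N\to\mu$ and
$$ab=(N\mu_N)^{-s/(\tau-1)}\to0,\qquad \ln b^2=\frac{3-\tau}{\tau-1}\ln(N\mu_N)\to\infty.$$
This gives the third assertion. ∎

For the three standard models, $K$ is a standard integral:

| $r(u)$ | $\min(u,1)$ | $1-e^{-u}$ | $u/(1+u)$ |
|---|---|---|---|
| $K$ | $\dfrac1{s(1-s)}$ | $\dfrac{\Gamma(1-s)}{s}$ | $\dfrac{\pi}{\sin\pi s}$ |

## 4. The finite-size statements of [1]

Propositions 3 and 4 of [1] concern $c_{ab}(0)$ multiplied by a factor that does not depend on $a$, $b$ or $r$. We omit that factor. Assume F1, F2 and $2<\tau<3$, and write $c^{\max}$ for the case $r(u)=\min(u,1)$.

**The exact formula (Proposition 3).** By the substitution used for (5), the integral of $(xy)^{1-\tau}r(xy)$ over $(0,p)\times(0,q)$ is $G(pq)$, where
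$$G(v)=\int_0^vr(u)u^{1-\tau}\ln(v/u)\,du.$$
Inclusion–exclusion gives $J=G(b^2)-2G(\alpha b)+G(\alpha^2)$. For $r(u)=\min(u,1)$,
$$G(v)=\begin{cases}\dfrac{v^{1-s}}{(1-s)^2},&v\le1,\\[2ex] \dfrac{\ln v}{s(1-s)}-\dfrac{1-v^{-s}}{s^2}+\dfrac1{(1-s)^2},&v\ge1.\end{cases}$$
So, when $\alpha b\le1\le b$, the value $c^{\max}_{ab}(0)$ is given by the equality in (4) with
$$J=\frac{\ln b^2}{s(1-s)}-\frac{1-b^{-2s}}{s^2}+\frac{1-2(\alpha b)^{1-s}+\alpha^{2(1-s)}}{(1-s)^2}.\tag{7}$$

**The comparison bounds (Proposition 4).** For $u_0\ge1$, F1 and F2 give
$$r(u_0)\min(u/u_0,1)\le r(u)\le\min(u,1).$$
Put $u=XY$, with $X,Y$ drawn independently from $w_0$, and take expectations. The variable $X/\sqrt{u_0}$ has the same power-law form on $I/\sqrt{u_0}$. Hence
$$r(u_0)\,c^{\max}_{a/\sqrt{u_0},\,b/\sqrt{u_0}}(0)\le c_{ab}(0)\le c^{\max}_{ab}(0).\tag{8}$$

**Slow decay near $\tau=2$.** Section 5 of [1] uses a truncated expansion of (7). The corresponding limit statement is as follows. Keep $\alpha b\le1\le b$, and let $s\downarrow0$ with $s\ln b^2\to\theta\in(0,\infty)$ and $s\ln(\alpha b)\to0$. Then
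$$c_{ab}(0)\longrightarrow\frac{\theta-1+e^{-\theta}}{4\sinh^2(\theta/2)}.$$
For $c^{\max}$ this follows from (7), since $s^2J\to\theta-1+e^{-\theta}$, $\alpha^{-s}\to e^{\theta/2}$ and $b^{-s}\to e^{-\theta/2}$. Dividing $a$ and $b$ by a fixed $\sqrt{u_0}$ does not change these limits. For general $r$, apply (8) and then let $u_0\to\infty$, so that $r(u_0)\to1$.

## 5. Consequences for the random graph

Draw $H_1,\dots,H_N$ independently with density proportional to $h^{-\tau}$ on $(h_{\min},h_c)$, and form the graph of Section 1. Let $D$ be the degree of vertex 1. Let $\gamma$ be the fraction of pairs of its neighbours that are adjacent, with $\gamma=0$ if $D<2$. By symmetry, $\mathbb E\gamma$ is the expected average clustering coefficient of the graph.

**Corollary.** *Assume F1–F4 and $2<\tau<3$.*

(a) *If $h_{\min}h_c\le h_s^2$, then $\mathbb E[\gamma\mid D=k]$ is decreasing in $k\in\{2,\dots,N-1\}$.*

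(b) *For the default cutoffs, $\mathbb E\gamma\sim C$ as $N\to\infty$.*

*Proof.* We use the standard conditioning on one hidden variable, as in [2, 7]. Put $q(h)=\mathbb E\,r(a^2hH_2)$. Given $H_1=h$, the pairs $(H_j,\mathbf 1\{j\text{ is adjacent to }1\})$, $j\ge2$, are independent and identically distributed. So $D$ is binomial with parameters $N-1$ and $q(h)$.

Given also the set of neighbours, their rescaled variables $aH_j$ are independent with density proportional to $w_h$. Edges are independent given the hidden variables, so
$$\mathbb E[\gamma\mid H_1=h,\ D=k]=c_{ab}(h)\qquad(k\ge2).\tag{9}$$

(a) The function $q$ is positive, continuous and increasing. Also $q(h)<1$, since $r(a^2hh')\le a^2hh'<1$ for $h'$ near $h_{\min}$. Given $D=k$, the density of $H_1$ is proportional to
$$h^{-\tau}q(h)^k(1-q(h))^{N-1-k}.$$
Raising $k$ by one multiplies this by the increasing function $q/(1-q)$. By the Lemma, the two conditional laws can be coupled so that $H_1$ increases. Now apply (9) and Theorem 1(a).

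(b) Fix $h$. Since $f(abh)\le f(a^2hH_2)\le1$ and $\mathbb EH_2\to\mu$,
$$(N-1)q(h)=\frac{(N-1)h}{N\mu_N}\,\mathbb E\bigl[H_2f(a^2hH_2)\bigr]\longrightarrow h.$$
Hence $\mathbb P(D\ge2\mid H_1=h)\to P(h)$. By (9), (3) and dominated convergence, $\mathbb E\gamma/c_{ab}(0)\to A$. Theorem 2 then gives $\mathbb E\gamma\sim C$. ∎
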